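\documentclass[leqno,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\ep}{\varepsilon}
\newcommand{\bu}{{\bf u}}
\newcommand{\bv}{{\bf v}}
\newcommand{\bw}{{\bf w}}
\newcommand{\ff}{{\bf f}}
\newcommand{\bg}{{\bf g}}
\newcommand{\bz}{{\boldsymbol\zeta}}
\newcommand{\hh}{\mathcal H^{n-1}}
\newcommand{\K}{\mathcal K_\Omega}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\capa}{cap}

\title{A short proof of optimal second-order regularity\\
for the $p$-Laplace system}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
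\maketitle

\begin{abstract}
A theorem of Cianchi and Maz'ya states that, if $p>\frac32$ and $\bu$ solves the
Dirichlet or the Neumann problem for the $p$-Laplace system with a datum in $L^2$,
then $|\nabla\bu|^{p-2}\nabla\bu\in W^{1,2}$ up to the boundary, provided that the
curvatures of the boundary satisfy a capacitary smallness condition. A short
self-contained proof is given. It requires neither gradient bounds nor H\"older
estimates for solutions, and no approximation of the domain by smooth domains.
The smallness threshold is explicit. Convex domains are covered by the same argument.
\end{abstract}

\section{Introduction}

The subject of this note is the $p$-Laplace system
\begin{equation}\label{sys}
-\Div(|\nabla\bu|^{p-2}\nabla\bu)=\ff\quad\text{in }\Omega,
\end{equation}
for a map $\bu$ from a bounded domain $\Omega\subset\R^n$, $n\ge2$, into $\R^N$,
$N\ge1$. We prescribe either the Dirichlet condition
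\begin{equation}\label{dir}
\bu=0\quad\text{on }\partial\Omega,
\end{equation}
or the Neumann condition
\begin{equation}\label{neu}
\frac{\partial\bu}{\partial\nu}=0\quad\text{on }\partial\Omega,
\end{equation}
with $\nu$ the outer unit normal. Whenever \eqref{neu} is considered, all data
are understood to have mean value zero. We write $A(P)=|P|^{p-2}P$ for
$P\in\R^{N\times n}$, with $A(0)=0$, and call $A(\nabla\bu)$ the stress.

Cianchi and Maz'ya \cite[Theorem 2.1]{CM3} proved that, for $p>\frac32$, the norm
of the stress in $W^{1,2}(\Omega)$ is equivalent to the norm of $\ff$ in
$L^2(\Omega)$, under an essentially minimal assumption on $\partial\Omega$.
Their proof integrates a pointwise inequality for functions of class $C^3$.
It reaches the actual solution through four nested approximations: of the solution,
of the operator, of the domain and of the datum. These depend on the global gradient
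bound of \cite{CM1}, on a theorem of Elcrat and Meyers, on interior $C^{1,\alpha}$
estimates for \eqref{sys}, and on the existence of smooth approximating domains
whose curvatures obey uniform isocapacitary inequalities. The construction of such
domains is outlined in the appendix of \cite{CM3}, and is the subject of a separate
paper by Antonini \cite{An}.

Our aim is to prove the whole theorem without any of these tools. Only textbook
facts on Sobolev spaces and convex functionals are taken for granted. The proof
rests on two observations.

The first is that the stress $V$ satisfies, formally,
\begin{equation}\label{idea}
\Div V=-\ff,\qquad |\curl V|\le\frac{|p-2|}{p-1}\,|\nabla V|.
\end{equation}
The factor in \eqref{idea} is less than $1$ exactly when $p>\frac32$. The curl can
then be absorbed in the classical identity which expresses $\|\nabla V\|_{L^2}$
through $\Div V$, $\curl V$ and a boundary term. This argument needs just one weak
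derivative of $V$, which difference quotients provide once the operator is made
uniformly elliptic.

The second is that the boundary need only be smoothed near one point at a time.
If $\Omega$ is there the subgraph of $\phi$, and $\phi_\ep$ is a mollification of
$\phi$, we apply to the whole of $\Omega$ the shear
\[
(x',x_n)\mapsto\big(x',\,x_n+\phi_\ep(x')-\phi(x')\big).
\]
The image is smooth near the chosen point, and its roughness elsewhere is harmless.
The shear is bi-Lipschitz and preserves volume, so it carries over the energy space,
the boundary condition and the mean value of the datum. No charts have to be glued,
and the Dirichlet and Neumann problems are handled together. The operator and the
boundary are regularized with the same parameter, and the limit is identified by
convexity alone.

Let us describe the closest earlier work. The scalar case, for all $p>1$, is in
\cite{CM2}. Balci, Cianchi, Diening and Maz'ya \cite{BCDM} sharpened the pointwise
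inequality of \cite{CM3}, and treated the Dirichlet problem for systems when
$p>4-2\sqrt2$; we do not recover that larger range. Related global estimates, for
variable coefficients or for more regular data, are in \cite{MPZ,SSV}. The idea of
absorbing the curl of the stress is that of Guarnotta and Mosconi \cite{GM}, who
used it for interior estimates for scalar equations. An integral identity for the
stress, with boundary terms, underlies the global scalar results of \cite{ACCFM}.
The stability of the relevant trace inequality under mollification of a single
graph is shown in the appendix of \cite{CM3}. The other classical ingredients are
credited, and proved, where they appear. Our contribution is the approximation
scheme just described, and the resulting short proof.

\section{Main results}

Let $\Omega$ be a bounded Lipschitz domain, and let $L_\Omega$ bound the Lipschitz
constants of the functions whose graphs locally describe $\partial\Omega$. We write
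$\partial\Omega\in W^{2,1}$ if these functions also belong to $W^{2,1}$. In this
case $\partial\Omega$ has a weak second fundamental form $\mathcal B$, with
Euclidean norm $|\mathcal B|$. Following \cite{CM3}, define
\begin{equation}\label{K}
\K(r)=\sup_{\substack{x\in\partial\Omega\\ E\subset\partial\Omega\cap B_r(x)}}
\frac{\int_E|\mathcal B|\,d\hh}{\capa_{B_1(x)}(E)}\qquad\text{for }r\in(0,1).
\end{equation}
Here $\capa_B(E)$ is the infimum of $\int|\nabla v|^2dx$ among all Lipschitz
functions $v$, compactly supported in $B$, such that $v\ge1$ on $E$. Since $L^2$
need not be contained in the dual of $W^{1,p}$, the results are stated, as in
\cite{CM3}, for approximable solutions. Their definition is recalled in
Section~\ref{S:global}. Target spaces are omitted from the notation for norms.

\begin{theorem}[{\bf Global estimate under a capacitary condition}]\label{main}
Let $n\ge2$, $N\ge1$ and $p>\frac32$. Let $\Omega\subset\R^n$ be a bounded Lipschitz
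domain with $\partial\Omega\in W^{2,1}$, such that
\begin{equation}\label{small}
\lim_{r\to0^+}\K(r)<\frac{2p-3}{128\sqrt n\,(p-1)^2(1+L_\Omega)^4}.
\end{equation}
If $\ff\in L^2(\Omega,\R^N)$ and $\bu$ is an approximable solution to either
\eqref{sys}$+$\eqref{dir} or \eqref{sys}$+$\eqref{neu}, then
$|\nabla\bu|^{p-2}\nabla\bu\in W^{1,2}(\Omega,\R^{N\times n})$, and
\begin{equation}\label{est}
n^{-1/2}\|\ff\|_{L^2(\Omega)}\le
\big\||\nabla\bu|^{p-2}\nabla\bu\big\|_{W^{1,2}(\Omega)}\le C\|\ff\|_{L^2(\Omega)}
\end{equation}
for some constant $C=C(\Omega,N,p)$.
\end{theorem}

\begin{remark}
This is \cite[Theorem 2.1]{CM3}. The threshold in \eqref{small} is there an
unspecified constant, which may also depend on $N$ and on the diameter of $\Omega$.
Some smallness is necessary even for $p=2$, see \cite[Remark 2.2]{CM3}.
\end{remark}

The same proof yields \cite[Theorem 2.6]{CM3}.

\begin{theorem}[{\bf Global estimate in convex domains}]\label{convex}
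The conclusions of Theorem~\ref{main} hold in every bounded convex open set
$\Omega\subset\R^n$, with no further assumption on $\partial\Omega$.
\end{theorem}

From now on, $p$ and $\Omega$ are as in one of these theorems, and $L=L_\Omega$.
We set
\[
\theta=\frac{|p-2|}{p-1},\qquad\text{so that}\qquad
1-\theta^2=\frac{2p-3}{(p-1)^2}>0.
\]

\section{Key inequalities}

In this section we prove a uniform estimate for a regularized operator near a
regularized piece of the boundary. For $\ep\in(0,1)$, let
\[
a_\ep(t)=\Big(\frac{\ep+t^2}{1+\ep t^2}\Big)^{\frac{p-2}2},\qquad
A_\ep(P)=a_\ep(|P|)P,\qquad F_\ep(P)=\int_0^{|P|}a_\ep(t)\,t\,dt.
\]
The function $a_\ep$ is bounded above and below by positive constants depending
on $\ep$, and $a_\ep(1)=1$. Moreover,
\begin{equation}\label{index}
\vartheta(t):=\frac{ta_\ep'(t)}{a_\ep(t)}
=(p-2)\Big(\frac{t^2}{\ep+t^2}-\frac{t^2}{\ep^{-1}+t^2}\Big)
\quad\text{lies between $0$ and $p-2$.}
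\end{equation}
The Hessian of $F_\ep$ has eigenvalues $a_\ep$ and $(1+\vartheta)a_\ep$. Hence
$F_\ep$ is uniformly convex, and its gradient $A_\ep$ is smooth, globally Lipschitz
and strongly monotone.

Fix a point of $\partial\Omega$ and take it as the origin. Denote by $B_s$ and $B_s'$
the balls of radius $s$ about the origin in $\R^n$ and $\R^{n-1}$. After a rotation,
\[
\Omega\cap B_r=\{x_n<\phi(x')\}\cap B_r
\]
for small $r\in(0,1)$, where $\phi(0)=0$ and $\phi$ has been extended to an
$L$-Lipschitz function on all of $\R^{n-1}$. In the case of Theorem~\ref{main},
we fix $r$ so small that $\phi\in W^{2,1}(B_r')$ and
\begin{equation}\label{kappa}
\kappa:=128\sqrt n\,(1+L)^4\,\K(r)<1-\theta^2.
\end{equation}
This is possible by \eqref{small}. In the case of Theorem~\ref{convex}, we fix $r$
so small that $\phi$ is concave in $B_r'$, and set $\kappa=0$. Finally, let
\[
\rho=\frac r{4(1+L)},\qquad\phi_\ep=\sigma_\ep*\phi,\qquad
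G_\ep=\{x_n<\phi_\ep(x')\}\qquad\text{for }0<\ep<\rho,
\]
where $\sigma_\ep\ge0$ is a standard mollifier supported in $B_\ep'$. Then
$|\nabla\phi_\ep|\le L$, $|\phi_\ep-\phi|\le L\ep$, and
$\nabla\phi_\ep\to\nabla\phi$ a.e.\ as $\ep\to0$.

\begin{theorem}\label{key}
Let $\bg\in L^2(G_\ep\cap B_\rho,\R^N)$, and let
$\bv\in W^{1,2}(G_\ep\cap B_\rho,\R^N)$ be a weak solution to
$-\Div A_\ep(\nabla\bv)=\bg$ in $G_\ep\cap B_\rho$, subject either to $\bv=0$ or to
the natural condition $A_\ep(\nabla\bv)\nu=0$ on $\partial G_\ep\cap B_\rho$.
If $0<s<t<\rho$, then
\begin{equation}\label{keyest}
\|A_\ep(\nabla\bv)\|_{W^{1,2}(G_\ep\cap B_s)}\le
C\big(\|\bg\|_{L^2(G_\ep\cap B_t)}+\|A_\ep(\nabla\bv)\|_{L^1(G_\ep\cap B_t)}\big),
\end{equation}
with $C$ independent of $\ep$, $\bv$ and $\bg$. The same is true, for any
$\rho\in(0,1)$, if $G_\ep$ is replaced by $\R^n$.
\end{theorem}

Four lemmas are needed. For a matrix field $W$ with rows $W^1,\dots,W^N$, the
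divergence and the curl act row by row, and
\[
|\curl W|^2=\sum_{\alpha}\sum_{i<j}(\partial_iW^\alpha_j-\partial_jW^\alpha_i)^2
=|\nabla W|^2-\sum_{\alpha,i,j}\partial_iW^\alpha_j\,\partial_jW^\alpha_i.
\]
For a scalar function $h$, the product rule and Lagrange's identity give
\begin{equation}\label{prod}
|\curl(hW)-h\curl W|\le|\nabla h|\,|W|.
\end{equation}
The first lemma is the rigorous form of \eqref{idea}.

\begin{lemma}\label{curl}
If $\bv\in W^{2,2}$ in an open set, then $S=A_\ep(\nabla\bv)\in W^{1,2}$, and
$|\curl S|\le\theta|\nabla S|$ a.e.
\end{lemma}

\begin{proof}
We have $S\in W^{1,2}$ because $A_\ep$ is Lipschitz and $A_\ep(0)=0$. Put
$\tau=|\nabla\bv|$. Then $|S|=a_\ep(\tau)\tau$, whence
$\nabla|S|=(1+\vartheta)a_\ep(\tau)\nabla\tau$ with $\vartheta=\vartheta(\tau)$.
Since $\curl\nabla\bv=0$, inequality \eqref{prod} and property \eqref{index} yield
\[
|\curl S|\le|a_\ep'(\tau)|\,\tau\,|\nabla\tau|
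=\frac{|\vartheta|}{1+\vartheta}\,\big|\nabla|S|\big|\le\theta|\nabla S|.\qedhere
\]
\end{proof}

Next comes the Gaffney--Grisvard identity for a subgraph; compare
\cite[Theorem 3.1.1.1]{Gr}.

\begin{lemma}\label{gaffney}
Let $G$ be the subgraph of $\psi\in C^\infty(\R^{n-1})$, and let
$W\in W^{1,2}(G,\R^{N\times n})$ have bounded support. Assume that the traces of the
rows of $W$ are all tangent, or all normal, to $\partial G$. Then
\begin{equation}\label{gaf}
\int_G|\nabla W|^2dx=\int_G\big(|\Div W|^2+|\curl W|^2\big)dx
+\int_{\R^{n-1}}\tr(M\nabla^2\psi)\,dx',
\end{equation}
where $M(x')$ is a positive semidefinite matrix such that
$|M(x')|\le\sqrt n\,|W(x',\psi(x'))|^2$.
\end{lemma}

\begin{proof}
By summing over the rows, we may assume that $N=1$. Consider the symmetric form
\[
Q(W,Z)=\int_G\Big(\Div W\Div Z-\sum_{i,j}\partial_iW_j\,\partial_jZ_i\Big)dx.
\]
Equation \eqref{gaf} says that $-Q(W,W)=\int\tr(M\nabla^2\psi)\,dx'$. For smooth
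fields, the integrand of $Q$ is the divergence of $Z\Div W-(Z\cdot\nabla)W$. By
density, $Q(W,Z)=0$ if $Z\in W^{1,2}_0(G)$. Thus $Q(W,W)$ depends only on the trace
of $W$.

Let $\omega=(-\nabla\psi,1)$, regarded as a field on $\R^n$. Without changing the
trace, we may replace $W$ by $(z,z\cdot\nabla\psi)$, with $z=(W_1,\dots,W_{n-1})$, in
the tangent case, and by $g\omega$, with $g=W_n$, in the normal case. We claim that
\eqref{gaf} holds with
\[
M=z\otimes z\qquad\text{and}\qquad
M=g^2\big(|\omega|^2I-\nabla\psi\otimes\nabla\psi\big),
\]
respectively, where $z$ and $g$ are evaluated on $\partial G$. Both matrices have the
stated properties. By density we may assume that $z$ and $g$ are smooth. Then
\[
-Q(W,W)=\int_{\R^{n-1}}
\big[\omega\cdot(W\cdot\nabla)W-(W\cdot\omega)\Div W\big](x',\psi(x'))\,dx'.
\]
In the first case $W\cdot\omega\equiv0$, and the bracket equals
$-W\cdot(W\cdot\nabla)\omega=\nabla^2\psi\,z\cdot z$. In the second case the
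derivatives of $g$ cancel, and the bracket equals
\[
g^2\big(\omega\cdot(\omega\cdot\nabla)\omega-|\omega|^2\Div\omega\big)
=g^2\big(|\omega|^2\Delta\psi-\nabla^2\psi\,\nabla\psi\cdot\nabla\psi\big).\qedhere
\]
\end{proof}

The capacitary condition enters only through the following lemma. The first half
of its proof is Maz'ya's truncation argument \cite[Chapter 2]{Ma}. The second half is
a variant of the mollification argument in the appendix of \cite{CM3}.

\begin{lemma}\label{trace}
Let $\Omega$ be as in Theorem~\ref{main}. If $w\in W^{1,2}(G_\ep)$ vanishes outside
a compact subset of $B_\rho$, then
\begin{equation}\label{tr}
\sqrt n\int_{\R^{n-1}}|\nabla^2\phi_\ep(x')|\,w(x',\phi_\ep(x'))^2\,dx'
\le\kappa\int_{G_\ep}|\nabla w|^2dx.
\end{equation}
\end{lemma}

\begin{proof}
Let $v$ be Lipschitz, with compact support in $B_r$. For $j\in\mathbb Z$, the
function $\min\{1,(2^{1-j}|v|-1)_+\}$ is admissible for the capacity of
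$E_j=\partial\Omega\cap\{|v|\ge2^j\}$. Hence, by \eqref{K},
\[
\int_{\partial\Omega}v^2|\mathcal B|\,d\hh
\le\sum_j4^{j+1}\int_{E_j}|\mathcal B|\,d\hh
\le16\,\K(r)\sum_j\int_{\{2^{j-1}<|v|<2^j\}}|\nabla v|^2dx.
\]
On the graph of $\phi$ we have
$|\mathcal B|\ge(1+|\nabla\phi|^2)^{-3/2}|\nabla^2\phi|$ and
$d\hh=(1+|\nabla\phi|^2)^{1/2}dx'$. Therefore
\begin{equation}\label{tr0}
\int_{B'_r}|\nabla^2\phi(x')|\,v(x',\phi(x'))^2dx'
\le16(1+L^2)\,\K(r)\int_{\R^n}|\nabla v|^2dx.
\end{equation}
By density, it suffices to prove \eqref{tr} for Lipschitz $w$. Given $h\in B_\ep'$, set
\[
v(x)=w\big(x'+h,\ \phi_\ep(x'+h)-|x_n-\phi(x')|\big).
\]
If $v(x)\ne0$, then $|x'|\le2\rho$ and $|x_n|\le(1+4L)\rho$, so $v$ has compact
support in $B_r$. The map inside $w$ is $(1+2L)$-Lipschitz, and sends each side of the
graph of $\phi$ bijectively onto $G_\ep$, preserving volume. Thus
$\int|\nabla v|^2dx\le2(1+2L)^2\int_{G_\ep}|\nabla w|^2dx$, and \eqref{tr0} gives
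\[
\int_{B'_\rho}|\nabla^2\phi(x'-h)|\,w(x',\phi_\ep(x'))^2dx'
\le128(1+L)^4\,\K(r)\int_{G_\ep}|\nabla w|^2dx.
\]
Integrate against $\sigma_\ep(h)\,dh$, and use that
$|\nabla^2\phi_\ep|\le\sigma_\ep*|\nabla^2\phi|$ in $B_\rho'$.
\end{proof}

The last lemma is purely qualitative. It is the standard application of Nirenberg's
difference quotients \cite{Ni}, and its constants are allowed to depend on $\ep$.

\begin{lemma}\label{H2}
Let $\bv$ be as in Theorem~\ref{key}. Then $\bv\in W^{2,2}(G_\ep\cap B_t)$ for every
$t<\rho$. On $\partial G_\ep\cap B_\rho$, the rows of $A_\ep(\nabla\bv)$ are normal in
the Dirichlet case, and tangent in the Neumann case.
\end{lemma}

\begin{proof}
In the variables $y=(x',x_n-\phi_\ep(x'))$ the boundary is flat, and the system reads
$-\Div\mathcal A(y,\nabla\bv)=\bg$. Here $\mathcal A(y,P)=A_\ep(PJ)J^T$, and
$J=\partial y/\partial x$ is smooth and invertible. So $\mathcal A$ is Lipschitz and
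strongly monotone in $P$, and $|\nabla_y\mathcal A|\le C|P|$. All assertions below are
local, up to the flat boundary.

Let $\delta_h$ be a difference quotient in a direction $y_i$ with $i<n$, and let
$\chi$ be a cut-off function. The test function $\delta_{-h}(\chi^2\delta_h\bv)$ is
admissible under either boundary condition. By monotonicity and Young's inequality,
it yields $\|\chi\nabla\delta_h\bv\|_{L^2}\le C(\|\bg\|_{L^2}+\|\nabla\bv\|_{L^2})$.
Hence $\nabla'\bv=(\partial_1\bv,\dots,\partial_{n-1}\bv)\in W^{1,2}$, and the columns
$\mathcal A_j$ of $\mathcal A(y,\nabla\bv)$ have tangential derivatives in $L^2$. Since
$\partial_n\mathcal A_n=-\bg-\sum_{i<n}\partial_i\mathcal A_i$, we get
$\mathcal A_n\in W^{1,2}$. The last column of $\mathcal A(y,P)$ is strongly monotone
in the last column of $P$. Therefore
\[
|\delta_h\partial_n\bv|\le
C\big(|\delta_h\mathcal A_n|+|\delta_h\nabla'\bv|+|\nabla\bv|\big)
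\]
for difference quotients in any direction, and $\partial_n\bv\in W^{1,2}$.

Return to the variables $x$. In the Dirichlet case the tangential derivatives of $\bv$
have zero trace, and $A_\ep(\nabla\bv)$ is a scalar multiple of $\nabla\bv$. In the
Neumann case, an integration by parts in the weak formulation shows that
$A_\ep(\nabla\bv)\nu$ has zero trace.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{key}]
Choose $\eta\in C^\infty_0(B_t)$ with $0\le\eta\le1$ and $\eta=1$ in $B_s$. Set
\[
m=n+2,\qquad S=A_\ep(\nabla\bv),\qquad W=\eta^mS,\qquad R=|\nabla\eta^m|\,|S|,
\]
and denote by $\|\cdot\|_q$ the norm in $L^q(G_\ep\cap B_t)$. By Lemmas~\ref{H2} and
\ref{curl} and by \eqref{prod}, the field $W$, extended by zero, belongs to
$W^{1,2}(G_\ep)$, and
\[
|\Div W|\le|\bg|+R,\qquad
|\curl W|\le\theta\eta^m|\nabla S|+R\le\theta|\nabla W|+2R.
\]
Apply Lemma~\ref{gaffney} with $\psi=\phi_\ep$. The last term in \eqref{gaf} does not
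exceed $\kappa\|\nabla W\|_2^2$. In the case of Theorem~\ref{main}, this follows from
Lemma~\ref{trace}, applied to each entry of $W$. In the case of Theorem~\ref{convex},
the term is nonpositive, since $\phi_\ep$ is concave in $B_\rho'$. If $G_\ep$ is
replaced by $\R^n$, the term is absent and we take $\kappa=0$. In all cases,
\[
\sqrt{1-\kappa}\,\|\nabla W\|_2\le\|\Div W\|_2+\|\curl W\|_2
\le\theta\|\nabla W\|_2+\|\bg\|_2+3\|R\|_2.
\]
Since $\theta<\sqrt{1-\kappa}$, it follows that
$\|\nabla W\|_2\le C(\|\bg\|_2+\|R\|_2)$.

Flattening and reflecting show that the Sobolev inequality
$\|W\|_{2+2/n}\le C\|\nabla W\|_2$ holds with $C$ independent of $\ep$. As
$R\le C|W|^{1-1/m}|S|^{1/m}$, H\"older's inequality gives
\[
\|R\|_2\le C\|W\|_{2+2/n}^{1-1/m}\|S\|_1^{1/m}
\le C\|\nabla W\|_2^{1-1/m}\|S\|_1^{1/m}.
\]
By Young's inequality, $\|\nabla W\|_2\le C(\|\bg\|_2+\|S\|_1)$. This implies
\eqref{keyest}, because $\|W\|_2\le C\|\nabla W\|_2$ and $W=S$ in $G_\ep\cap B_s$.
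\end{proof}

\section{Local estimates}

We now return to system \eqref{sys}, with a bounded datum $\ff$. Let $X_q(\Omega)$
stand for $W^{1,q}_0(\Omega,\R^N)$ in the Dirichlet case, and for the subspace of
$W^{1,q}(\Omega,\R^N)$ of functions with mean value zero in the Neumann case. The weak
solution is the unique $\bu\in X_p(\Omega)$ such that
\begin{equation}\label{weak}
\int_\Omega A(\nabla\bu)\cdot\nabla\bz\,dx=\int_\Omega\ff\cdot\bz\,dx
\qquad\text{for every }\bz\in X_p(\Omega).
\end{equation}
In the Neumann case, \eqref{weak} then holds for all $\bz\in W^{1,p}(\Omega,\R^N)$,
since $\ff$ has mean value zero.

\begin{proposition}\label{local}
For every point of $\overline\Omega$, there exist a ball $U$ centered at it and a
constant $C$ such that, for every bounded $\ff$, the weak solution $\bu$ satisfies
$A(\nabla\bu)\in W^{1,2}(\Omega\cap U)$ and
\begin{equation}\label{locest}
\|A(\nabla\bu)\|_{W^{1,2}(\Omega\cap U)}\le
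C\big(\|\ff\|_{L^2(\Omega)}+\|A(\nabla\bu)\|_{L^1(\Omega)}\big).
\end{equation}
\end{proposition}

\begin{proof}
\emph{Step 1. The sheared problems.} For a boundary point, adopt the notation of
Section~3, and define
\[
T_\ep(x)=\big(x',\,x_n+\phi_\ep(x')-\phi(x')\big),\qquad\Omega_\ep=T_\ep(\Omega).
\]
The maps $T_\ep:\R^n\to\R^n$ preserve volume, are uniformly bi-Lipschitz, and satisfy
$|T_\ep(x)-x|\le L\ep$. In particular $T_\ep^{-1}(B_\rho)\subset B_r$, whence
$\Omega_\ep\cap B_\rho=G_\ep\cap B_\rho$. The matrices $J_\ep=(\nabla T_\ep)^{-1}$ tend
to $I$ boundedly a.e. Composition with $T_\ep$ is an isomorphism from
$X_2(\Omega_\ep)$ onto $X_2(\Omega)$. For an interior point, taken as the origin, we
simply choose $B_\rho\subset\Omega$, $T_\ep={\rm id}$ and $G_\ep=\R^n$.

Let $\bv_\ep$ minimize the uniformly convex functional
\[
\int_{\Omega_\ep}\big(F_\ep(\nabla\bv)-(\ff\circ T_\ep^{-1})\cdot\bv\big)\,dx
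\]
in $X_2(\Omega_\ep)$. Pull it back to $\Omega$ by setting
\[
\bu_\ep=\bv_\ep\circ T_\ep,\qquad
P_\ep=(\nabla\bv_\ep)\circ T_\ep=\nabla\bu_\ep\,J_\ep,\qquad V_\ep=A_\ep(P_\ep).
\]
The Euler equation becomes
\begin{equation}\label{euler}
\int_\Omega V_\ep\cdot(\nabla\bz\,J_\ep)\,dx=\int_\Omega\ff\cdot\bz\,dx
\qquad\text{for every }\bz\in X_2(\Omega).
\end{equation}
Theorem~\ref{key} applies to $\bv_\ep$, with $\bg=\ff\circ T_\ep^{-1}$; note that this
function has the same mean value as $\ff$. Given $0<s<t<\rho$, use \eqref{keyest} with
two intermediate radii, and change variables. For all sufficiently small $\ep$, this
gives
\begin{equation}\label{unif}
\|V_\ep\|_{W^{1,2}(\Omega\cap B_s)}\le
C\big(\|\ff\|_{L^2(\Omega)}+\|V_\ep\|_{L^1(\Omega\cap B_t)}\big),
\end{equation}
with $C$ independent of $\ep$ and $\ff$.

\smallskip\noindent
\emph{Step 2. Identification of the limit.} Let $p'=\frac p{p-1}$ and
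$q=\min\{p,p'\}\in(1,2]$. We claim that $V_\ep\rightharpoonup A(\nabla\bu)$ in
$L^q(\Omega)$ along a sequence $\ep\to0$.

By \eqref{index}, $|A_\ep(P)|\le1$ if $|P|\le1$, and $|A_\ep(P)|$ lies between $|P|$
and $|P|^{p-1}$ if $|P|\ge1$. Hence both $|P|^q$ and $|A_\ep(P)|^q$ are at most
$1+A_\ep(P)\cdot P$. On the other hand, \eqref{euler} and the Poincar\'e inequality give
\begin{equation}\label{energy}
\int_\Omega V_\ep\cdot P_\ep\,dx=\int_\Omega\ff\cdot\bu_\ep\,dx
\le C\|\ff\|_{L^\infty(\Omega)}\|P_\ep\|_{L^q(\Omega)}.
\end{equation}
So $P_\ep$ and $V_\ep$ are bounded in $L^q(\Omega)$. Along a sequence,
$\bu_\ep\rightharpoonup\bw$ in $X_q(\Omega)$, while $P_\ep\rightharpoonup\nabla\bw$ and
$V_\ep\rightharpoonup V$ in $L^q(\Omega)$. By \eqref{euler},
\begin{equation}\label{limit}
\int_\Omega V\cdot\nabla\bz\,dx=\int_\Omega\ff\cdot\bz\,dx
\end{equation}
for every Lipschitz function $\bz\in X_2(\Omega)$.

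It remains to identify $V$, which we do by a standard convexity argument. For bounded
measurable matrix fields $Y$ and $Z$, the convexity of $F_\ep$ implies that
\[
F_\ep(Y)+A_\ep(Y)\cdot(P_\ep-Y)\le F_\ep(P_\ep)\le F_\ep(Z)+V_\ep\cdot(P_\ep-Z).
\]
Integrate, use the equality in \eqref{energy}, and let $\ep\to0$. Since
$F_\ep\to\frac1p|\cdot|^p$ and $A_\ep\to A$ pointwise and locally boundedly, we obtain
\[
\int_\Omega\Big(\frac{|Y|^p}p+A(Y)\cdot(\nabla\bw-Y)+V\cdot Z-\frac{|Z|^p}p\Big)dx
\le\int_\Omega\ff\cdot\bw\,dx.
\]
Take $Y=\nabla\bw\,{\bf 1}_{\{|\nabla\bw|\le j\}}$ and
$Z=|V|^{p'-2}V\,{\bf 1}_{\{|V|\le j\}}$. The term containing $A(Y)$ vanishes, and
monotone convergence as $j\to\infty$ yields
\begin{equation}\label{young}
\int_\Omega\Big(\frac{|\nabla\bw|^p}p+\frac{|V|^{p'}}{p'}\Big)dx
\le\int_\Omega\ff\cdot\bw\,dx.
\end{equation}
Thus $V\in L^{p'}(\Omega)$ and, as $\Omega$ is a Lipschitz domain, $\bw\in X_p(\Omega)$.
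By density, \eqref{limit} extends to all $\bz\in X_p(\Omega)$. The right-hand side of
\eqref{young} therefore equals $\int_\Omega V\cdot\nabla\bw\,dx$. This forces equality
a.e.\ in Young's inequality, that is, $V=A(\nabla\bw)$. By \eqref{limit} and uniqueness,
$\bw=\bu$. The claim is proved.

\smallskip\noindent
\emph{Step 3. Conclusion.} By Step 2 and \eqref{unif}, the sequence $V_\ep$ is bounded
in $W^{1,2}(\Omega\cap B_{\rho/2})$. Rellich's theorem in $\Omega$, applied after
multiplication by a cut-off function, shows that $V_\ep\to A(\nabla\bu)$ strongly in
$L^1(\Omega\cap B_{\rho/3})$. We may thus pass to the limit in \eqref{unif} with
$s=\rho/4$ and $t=\rho/3$, using weak lower semicontinuity on the left. This proves
\eqref{locest} with $U=B_{\rho/4}$.
\end{proof}

\section{Global estimates}\label{S:global}

We first recall the notion of solution of \cite[Section 5]{CM3}. Given
$\ff\in L^2(\Omega,\R^N)$, a function $\bu\in W^{1,1}(\Omega,\R^N)$, with zero trace in
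the Dirichlet case, is an approximable solution if there exist
$\ff_k\in C^\infty_0(\Omega,\R^N)$, with $\ff_k\to\ff$ in $L^2(\Omega)$, whose weak
solutions $\bu_k$ satisfy $\bu_k\to\bu$ and $\nabla\bu_k\to\nabla\bu$ a.e.\ in $\Omega$.
In the Neumann case, the $\ff_k$ have mean value zero, and constants may be added to
the $\bu_k$.

The next proposition disposes of the last term in \eqref{locest}. Its proof uses the
truncation customary for integrable data \cite{BBGGPV,DHM}.

\begin{proposition}\label{lower}
Let $\ff$ be bounded, let $\bu$ be the weak solution, and assume that
$V=A(\nabla\bu)\in L^2(\Omega)$. For every $\delta>0$,
\[
\|V\|_{L^1(\Omega)}\le\delta\|V\|_{L^2(\Omega)}+C_\delta\|\ff\|_{L^1(\Omega)},
\]
with $C_\delta$ independent of $\ff$.
\end{proposition}

\begin{proof}
By homogeneity, we may assume that $\|V\|_{L^2(\Omega)}=1$. Since $p>\frac32$, we have
$|\nabla\bu|=|V|^{1/(p-1)}\le1+|V|^2$. Hence $\|\bu\|_{L^1(\Omega)}\le C$, by the
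Poincar\'e inequality. For $\lambda>0$, choose $\bz=\bu/\max\{|\bu|,\lambda\}$ in
\eqref{weak}. Then $|\bz|\le1$. The product $\nabla\bu\cdot\nabla\bz$ equals
$|\nabla\bu|^2/\lambda$ a.e.\ in $\{|\bu|\le\lambda\}$, and equals
$(|\nabla\bu|^2-|\nabla|\bu||^2)/|\bu|\ge0$ a.e.\ elsewhere. Thus
\[
\int_{\{|\bu|\le\lambda\}}|V|^{p'}dx=\int_{\{|\bu|\le\lambda\}}|\nabla\bu|^pdx
\le\lambda\|\ff\|_{L^1(\Omega)}.
\]
As $|\{|\bu|>\lambda\}|\le C/\lambda$, H\"older's inequality on the two sets gives
\[
\|V\|_{L^1(\Omega)}\le(C/\lambda)^{1/2}
+|\Omega|^{1/p}\big(\lambda\|\ff\|_{L^1(\Omega)}\big)^{1/p'}.
\]
Fix $\lambda$ so that the first term equals $\delta/2$. By Young's inequality, the
second is at most $\delta/2+C_\delta\|\ff\|_{L^1(\Omega)}$.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{main} and \ref{convex}]
Assume first that $\ff$ is bounded and that $\bu$ is the weak solution. Cover
$\overline\Omega$ by finitely many of the balls of Proposition~\ref{local}. Then
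$A(\nabla\bu)\in W^{1,2}(\Omega)$, and
\[
\|A(\nabla\bu)\|_{W^{1,2}(\Omega)}\le
C_0\big(\|\ff\|_{L^2(\Omega)}+\|A(\nabla\bu)\|_{L^1(\Omega)}\big),
\]
with $C_0=C_0(\Omega,N,p)$. Proposition~\ref{lower}, with $\delta=1/(2C_0)$, yields the
second inequality in \eqref{est}.

Now let $\ff\in L^2(\Omega,\R^N)$, and let $\bu$ be an approximable solution, with
$\ff_k$ and $\bu_k$ as in the definition. By what has just been shown,
$\|A(\nabla\bu_k)\|_{W^{1,2}(\Omega)}\le C\|\ff_k\|_{L^2(\Omega)}$. Since
$A(\nabla\bu_k)\to A(\nabla\bu)$ a.e., the convergence also holds weakly in
$W^{1,2}(\Omega)$. Hence $A(\nabla\bu)\in W^{1,2}(\Omega)$, the second inequality in
\eqref{est} holds, and $-\Div A(\nabla\bu)=\ff$. The last equation implies that
$|\ff|\le\sqrt n\,|\nabla A(\nabla\bu)|$ a.e., which gives the first inequality.
\end{proof}

\end{document}
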